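\documentclass[preprint,3p,times]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\sw}{\operatorname{sw}}
\newcommand{\din}{\delta^{\mathrm{in}}}
\newcommand{\Solve}{\texttt{Solve}}
\biboptions{sort,square}

\begin{document}

\begin{frontmatter}

\title{Exact Computation of the Scanwidth of Directed Acyclic Graphs: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Scanwidth expresses how far a directed acyclic graph (DAG) is from being a rooted tree. For a DAG with $n$ vertices, $m$ arcs and $r$ roots, Holtgrefe, van Iersel, and Jones showed how to find an extension of scanwidth at most $k$, or establish that there is none, in $O((k+r-1)\cdot n^{k+r-1}\cdot m)$ time and $O((k+r-1)\cdot n^{k+r})$ space. We derive this theorem from two short lemmas, with the better bounds of $O(r\cdot n^k\cdot m)$ time and $O(n^{k+1})$ space. The idea is to identify a subproblem by the vertices directly above it, rather than by its roots. It follows that computing the scanwidth is in XP for any number of roots, which those authors left open. The same proof applies to node scanwidth.
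\end{abstract}

\end{frontmatter}

\section{Introduction}

Many hard problems become tractable on graphs that resemble a tree. The usual measure of this resemblance is treewidth, but treewidth ignores the directions of arcs. For directed acyclic graphs (DAGs), Berry, Scornavacca, and Weller~\cite{BSW} proposed a measure that respects them, called \emph{scanwidth}.

The parameter has mainly been used in phylogenetics, where DAGs model evolutionary histories. Recent examples are algorithms for \textsc{Tree Containment}~\cite{IJW} and, using the variant \emph{node scanwidth}, for phylogenetic diversity~\cite{HS,SZ}. Such algorithms need a layout of the DAG of small width, and finding an optimal layout is NP-hard~\cite{BSW}.

The main theorem of Holtgrefe, van Iersel, and Jones~\cite[Sec.\,4.2]{HIJ} addresses this task. For a weakly connected DAG with $n$ vertices, $m$ arcs and $r$ roots, their algorithm finds an extension of scanwidth at most $k$, or establishes that there is none, in
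\begin{equation}\label{eq:old}
O\big((k+r-1)\cdot n^{k+r-1}\cdot m\big)\text{ time}\quad\text{and}\quad O\big((k+r-1)\cdot n^{k+r}\big)\text{ space}.
\end{equation}
Their proof introduces ordered partitions and two partial versions of scanwidth. Correctness is obtained from three lemmas, one of which relies on an exchange argument from~\cite{thesis}. Two further lemmas count the subproblems through a bijection between sinksets and antichains, and this count puts $r$ in the exponent. They ask whether the problem is in XP, that is, solvable in $n^{g(k)}$ time for a computable function $g$, when $r$ is unbounded~\cite[Sec.\,7]{HIJ}. We know of no essentially different proof. Holtgrefe and Schestag~\cite{HS} adapt the algorithm to node scanwidth and refer to~\cite{HIJ} for its correctness.

The purpose of this paper is to give a simpler, self-contained proof, which also answers that question. We keep the recursion of~\cite{HIJ}: delete a root and continue in each remaining component, much as for tree-depth~\cite{NO}. We prove it directly from the definition of scanwidth, written in the form that Magne et al.~\cite{MPST} use for edge-treewidth. We then replace the counting argument. Each subproblem is a component of the graph that remains after deleting at most $k$ vertices. This way of describing subproblems is due to Arnborg, Corneil, and Proskurowski~\cite{ACP}, who used it for treewidth. Our contribution is to apply it to scanwidth, and to observe that the parents of the root being deleted are always among these $k$ vertices. That observation keeps the exponent at $k$.

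Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:dp} contains the complete proof, with bounds of $O(r\cdot n^k\cdot m)$ time and $O(n^{k+1})$ space. Section~\ref{sec:nsw} transfers the result to node scanwidth, and Section~\ref{sec:conclusions} discusses what remains open.

\section{Preliminaries}\label{sec:prelim}

Throughout, $G=(V,E)$ is a weakly connected DAG without parallel arcs, with vertex set $V=\{1,\dots,n\}$, $m$ arcs and $r$ \emph{roots} (vertices of indegree $0$). We assume that $n\geq 2$, so $n=O(m)$. Time and space are measured on a unit-cost random-access machine whose words can hold a memory address.

\paragraph{Sinksets}
For $U\subseteq V$, let $\din(U)$ be the number of arcs from $V\setminus U$ to $U$, and let $N(U)$ be the set of their tails. Thus $|N(U)|\leq\din(U)$. The \emph{components of $U$} are the vertex sets of the weakly connected components of $G[U]$; the empty set has none. The set $U$ is a \emph{sinkset} if no arc goes from $U$ to $V\setminus U$, and a \emph{connected sinkset} if in addition it has exactly one component. In particular, $V$ is a connected sinkset.

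\paragraph{Extensions}
An \emph{extension of $U$} is an ordering $\sigma$ of $U$ in which the head of every arc of $G[U]$ precedes its tail. We write $\sigma[C]$ for the restriction of $\sigma$ to $C\subseteq U$, and $\circ$ for concatenation. For $v\in U$, consider the set of vertices of $\sigma$ up to and including $v$, and let $K_v^\sigma$ be its component that contains $v$.

\begin{definition}[Scanwidth]\label{def:sw}
The \emph{scanwidth} of an extension $\sigma$ of a non-empty set $U\subseteq V$ is
\[
\sw(\sigma)=\max_{v\in U}\din(K_v^\sigma),
\]
where indegrees are taken in the whole graph $G$. Let $f(U)$ be the minimum of $\sw(\sigma)$ over all extensions $\sigma$ of $U$. The \emph{scanwidth of $G$} is $\sw(G)=f(V)$.
\end{definition}

For $U=V$ this is the definition in~\cite{BSW,HIJ}, which counts the arcs with head in $K_v^\sigma$ and tail after $v$. These are exactly the arcs entering $K_v^\sigma$, since a tail that does not come after $v$ would itself belong to $K_v^\sigma$.

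\section{Dynamic programming}\label{sec:dp}

For an integer $k\geq 1$, we consider the following problem.

\begin{center}
\fbox{\parbox{0.9\linewidth}{
$k$-\textsc{Scanwidth}\\
\textbf{Input:} A weakly connected DAG $G=(V,E)$.\\
\textbf{Objective:} Return an extension of $V$ of scanwidth at most $k$, or report correctly that $\sw(G)>k$.}}
\end{center}

The recursion comes from looking at the last vertex of an extension.

\begin{lemma}\label{lem:recursion}
Let $U$ be a connected sinkset. For every root $\rho$ of $G[U]$, the components $C_1,\dots,C_t$ of $U\setminus\{\rho\}$ are connected sinksets. Moreover,
\begin{equation}\label{eq:recursion}
f(U)=\min_{\rho}\,\max\big\{\din(U),\,f(C_1),\dots,f(C_t)\big\},
\end{equation}
where $\rho$ ranges over the roots of $G[U]$, and both $t\geq 0$ and the sets $C_i$ depend on $\rho$.
\end{lemma}

\begin{proof}
An arc with tail in $C_i$ has its head in the sinkset $U$. This head is not the root $\rho$, so it lies in $C_i$. Hence $C_i$ is a connected sinkset.

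The last vertex of an extension of $U$ is a root of $G[U]$. Fix such a root $\rho$, and let $\sigma$ be an ordering of $U$ that ends in $\rho$. Every arc of $G[U]$ either has tail $\rho$ or lies within some $C_i$. So $\sigma$ is an extension if and only if every $\sigma[C_i]$ is one. In that case $K_\rho^\sigma=U$, because $U$ is connected. For $v\in C_i$ we have $K_v^\sigma=K_v^{\sigma[C_i]}$, because an undirected path in $G[U]$ that starts at $v$ and avoids $\rho$ stays in $C_i$. Therefore,
\begin{equation}\label{eq:split}
\sw(\sigma)=\max\big\{\din(U),\,\sw(\sigma[C_1]),\dots,\sw(\sigma[C_t])\big\}.
\end{equation}
Any extensions $\sigma_1,\dots,\sigma_t$ of $C_1,\dots,C_t$ occur together as the restrictions of $\sigma_1\circ\dots\circ\sigma_t\circ(\rho)$. Minimizing \eqref{eq:split} over these extensions, and then over $\rho$, gives \eqref{eq:recursion}.
\end{proof}

Algorithm~\ref{alg:dp} evaluates \eqref{eq:recursion}, gives up on sets of indegree above $k$, and keeps its results in a table $T$. The table starts out empty, and the first call is $\Solve(V)$.

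\begin{algorithm}[htb]
\DontPrintSemicolon
\caption{The procedure $\Solve(U)$ for $k$-\textsc{Scanwidth}.}\label{alg:dp}
\KwIn{A connected sinkset $U$ of $G$.}
\KwOut{$f(U)$ if $f(U)\leq k$, and $\infty$ otherwise.}
\lIf{$\din(U)>k$}{\Return{$\infty$}}
\If{$T[U]$ is empty}{
  \ForEach{root $\rho$ of $G[U]$}{
    $C_1,\dots,C_t\gets$ the components of $U\setminus\{\rho\}$\;
    $a_\rho\gets\max\{\din(U),\,\Solve(C_1),\dots,\Solve(C_t)\}$\;
  }
  $T[U]\gets(a_\rho,\rho)$ for a root $\rho$ that minimizes $a_\rho$\;
}
\Return{the first entry of $T[U]$}\;
\end{algorithm}

The next lemma tells us how to index the table, and bounds the total number of iterations of the loop.

\begin{lemma}\label{lem:count}
Let $k\geq 1$ be an integer.
\begin{enumerate}
\item[(a)] A connected sinkset $U$ is determined by $N(U)$ together with any one vertex of $U$.
\item[(b)] There are at most $(r+1)\cdot n^k$ pairs $(U,\rho)$ such that $U$ is a connected sinkset with $|N(U)|\leq k$ and $\rho$ is a root of $G[U]$.
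\end{enumerate}
\end{lemma}

\begin{proof}
\emph{(a):} No arc leaves $U$, so every arc with exactly one end in $U$ has its other end in $N(U)$. Since $U$ is connected, it is the component of $V\setminus N(U)$ that contains the given vertex.

\emph{(b):} Fix a vertex $\rho$, and let $d$ be its number of parents in $G$. If $(U,\rho)$ is such a pair, then these parents lie outside $U$, and hence in $N(U)$. By (a), the remaining vertices of $N(U)$ determine $U$, and there are at most $k-d$ of them. Listing them, and padding the list to length $k-d$ with copies of $\rho\notin N(U)$, shows that $\rho$ occurs in at most $n^{k-d}$ pairs. Only $r$ vertices have $d=0$, so the total is at most $r\cdot n^k+n\cdot n^{k-1}$.
\end{proof}

We can now prove the main theorem. Since $r\leq k+r-1$ and $k\leq k+r-1$, it implies both bounds in \eqref{eq:old} for all $k,r\geq 1$.

\begin{theorem}\label{thm:main}
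For every integer $k\geq 1$, the problem $k$-\textsc{Scanwidth} can be solved in $O(r\cdot n^k\cdot m)$ time and $O(n^{k+1})$ space on weakly connected DAGs with $n$ vertices, $m$ arcs and $r$ roots. The hidden constants are absolute, and if an extension is returned, it is optimal.
\end{theorem}

\begin{proof}
We run Algorithm~\ref{alg:dp}. The \emph{key} of a connected sinkset $U$ is the sequence consisting of its smallest vertex, followed by $N(U)$ in increasing order. By Lemma~\ref{lem:count}(a), the key determines $U$. Only sets with $|N(U)|\leq\din(U)\leq k$ reach the table. We therefore let $T$ be an array with one cell for each sequence of at most $k+1$ vertices. It has $O(n^{k+1})$ cells, and an access takes time linear in the length of the key.

\emph{Correctness:} Replacing all values above $k$ by $\infty$ commutes with taking minima and maxima. By Lemma~\ref{lem:recursion} and induction on $|U|$, the call $\Solve(U)$ thus returns $f(U)$ if $f(U)\leq k$, and $\infty$ otherwise. If $\Solve(V)=\infty$, we report that $\sw(G)>k$. Otherwise we return $\sigma_V$, defined recursively by
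\[
\sigma_U=\sigma_{C_1}\circ\dots\circ\sigma_{C_t}\circ(\rho),
\]
where $\rho$ is the root stored in $T[U]$ and the $C_i$ are the components of $U\setminus\{\rho\}$. Every set met in this way has a finite value, and hence a table entry. By \eqref{eq:split} and induction, $\sw(\sigma_U)=f(U)$.

\emph{Time complexity:} Because of the table, the body of the loop is executed at most once for each pair $(U,\rho)$. By Lemma~\ref{lem:count}(b), there are at most $(r+1)\cdot n^k$ iterations in total. In one iteration, a graph search finds the sets $C_i$. A single pass through the vertices in increasing order, inspecting their outgoing arcs, then gives the indegree, roots and key of every $C_i$. These keys have total length at most $n+m$. So an iteration takes $O(m)$ time, including the table accesses for the $C_i$ and excluding nested iterations. Initializing $T$ takes $O(n^{k+1})$ time, and building $\sigma_V$ takes $O(m)$ time per vertex. Both totals are $O(n^k\cdot m)$.

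\emph{Space complexity:} The table takes $O(n^{k+1})$ space. The recursion has depth at most $n$. Each level keeps its components, with their roots and indegrees, and the keys of those of indegree at most $k$. This takes $O(k\cdot n)$ space per level. Together with the graph, the space outside the table is $O(k\cdot n^2)$, which is $O(n^{k+1})$ because $k\leq 2^{k-1}\leq n^{k-1}$.
\end{proof}

The value of the scanwidth does not have to be known in advance. This answers the question from~\cite{HIJ} mentioned in the introduction.

\begin{corollary}\label{cor:xp}
If $G$ has scanwidth $k$, then an optimal extension can be found in $O(r\cdot n^k\cdot m)$ time and $O(n^{k+1})$ space. In particular, computing the scanwidth is in $\mathrm{XP}$ with respect to the scanwidth, without any restriction on the number of roots.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} with the bounds $1,2,\dots$ until it returns an extension. The running time follows from $n+n^2+\dots+n^k\leq 2n^k$, and the last statement follows from $r\leq n$.
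\end{proof}

\section{Node scanwidth}\label{sec:nsw}

A \emph{tree extension} of $G$ is a rooted tree $\Gamma$ on $V$ in which the tail of every arc of $G$ is an ancestor of its head. Let $\Gamma_v$ be the vertex set of the subtree rooted at $v$. The \emph{node scanwidth} of $\Gamma$ is $\max_{v\in V}|N(\Gamma_v)|$, and the node scanwidth of $G$ is the minimum over all tree extensions~\cite{HS,SZ}. Schestag and Zeh~\cite{SZ} ask about the complexity of finding a tree extension of bounded node scanwidth. Since Lemma~\ref{lem:count} counts tails rather than arcs, our proof places this problem in XP as well.

\begin{corollary}\label{cor:nsw}
If $G$ has node scanwidth $k$, then a tree extension of node scanwidth $k$ can be found in $O(r\cdot n^k\cdot m)$ time and $O(n^{k+1})$ space.
\end{corollary}

\begin{proof}
Replace $\din(\cdot)$ by $|N(\cdot)|$ in Definition~\ref{def:sw} and throughout Section~\ref{sec:dp}. The proofs remain valid: Lemma~\ref{lem:recursion} uses no property of $\din$, and the sets that reach the table still satisfy $|N(U)|\leq k$. We obtain an extension $\sigma=\sigma_V$ that minimizes $\max_v|N(K_v^\sigma)|$. Call this minimum $k'$.

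While building $\sigma_U$, also build a tree on $U$ by attaching the trees of $C_1,\dots,C_t$ below $\rho$. Every arc of $G[U]$ has tail $\rho$ or lies within some $C_i$, so the final tree $\Gamma$ is a tree extension. As in the proof of Lemma~\ref{lem:recursion}, induction gives $\Gamma_v=K_v^\sigma$ for all $v$. Hence $\Gamma$ has node scanwidth $k'$, and $k\leq k'$.

Conversely, let $\Omega$ be an optimal tree extension, and let $\pi$ be an ordering of $V$ that puts every vertex after its proper descendants in $\Omega$. Then $\pi$ is an extension. If an arc has exactly one end in $\Omega_v$, its other end is a proper ancestor of $v$ and so comes after $v$. Therefore $K_v^\pi\subseteq\Omega_v$. The vertices of $N(K_v^\pi)$ come after $v$, so they lie outside $\Omega_v$. Hence $N(K_v^\pi)\subseteq N(\Omega_v)$ for all $v$, and $k'\leq k$.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

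The main theorem of~\cite{HIJ} follows from two facts about a connected sinkset $U$. Deleting the last vertex of an extension of $U$ leaves independent subproblems, and $U$ is a component of $V\setminus N(U)$. The second fact also removes the number of roots from the exponent. The other results of~\cite{HIJ}, such as the reduction rules and the resulting bound in terms of the level of a network, are separate from this theorem and are not reproved here.

Our running time still has $k$ in the exponent. To our knowledge, the question from~\cite{HIJ} of whether computing the scanwidth is fixed-parameter tractable with respect to $k$ remains open, even for DAGs with one root.

\end{document}
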